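\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An Elementary Kinetic Energy Estimate for $3D$ Compressible
Navier--Stokes Equations in the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
A short proof is given of Plotnikov's theorem that the kinetic energy of a
viscous gas with adiabatic exponent $3/2$ does not concentrate. The equations
are tested with the space-time gradient of a convex function, which is built
from finitely many affine functions. The argument yields a local
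$L^{40/39}$ bound for the kinetic energy density, and hence the logarithmic
estimate with any power of the logarithm.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain filled with a viscous gas
of density $\varrho\ge0$ and velocity $\mathbf u$. In $Q_T=\Omega\times(0,T)$
the motion obeys the equations
\begin{subequations}\label{ns}
\begin{gather}
\partial_t(\varrho\mathbf u)+\dv(\varrho\mathbf u\otimes\mathbf u)
+\nabla p(\varrho)=\dv\mathbb S+\varrho\mathbf f,\\
\partial_t\varrho+\dv(\varrho\mathbf u)=0.
\end{gather}
\end{subequations}
Here $\mathbf f$ is a given force, and
$\mathbb S=\nu_1(\nabla\mathbf u+\nabla\mathbf u^\top)+\nu_2\dv\mathbf u\,\mathbb I$
with constant viscosities $\nu_i$.

For $p=\varrho^\gamma$, global weak solutions were constructed by Lions
\cite{Lions}, and for all $\gamma>3/2$ by Feireisl, Novotn\'y and
Petzeltov\'a \cite{FNP}. At $\gamma=3/2$ the energy inequality bounds
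$\varrho|\mathbf u|^2$ only in $L^1$, so it does not prevent the kinetic
energy of approximate solutions from concentrating. Hu \cite{Hu} estimated
the dimension of the concentration set. Plotnikov \cite{P20,P} excluded
interior concentrations for the regularized pressure
\begin{equation}\label{pressure}
p(\varrho)=\varrho^{3/2}(1+\varepsilon\varrho^m),
\end{equation}
by bounding $\varrho|\mathbf u|^2$ locally in $L\log^\sigma L$,
$\sigma<8/21$, uniformly in the small parameter $\varepsilon$. His proof uses
a two-point integral identity, a degenerate differential inequality, estimates
of three nonlinear potentials, and Orlicz duality. The purpose of this note is
to give a simpler proof.

Two recent preprints go below the critical exponent. Both start from Serre's
compensated integrability \cite{Serre}, in which the nonnegative mass-momentum
tensor of an inviscid gas is paired with the Hessian of a convex function of
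$(x,t)$. Liu and Zhang \cite{LZ} treat $\gamma>9/8$ in $\mathbb R^3$. They
obtain power decay of the tails of the kinetic energy from a projected
determinant estimate and a covering argument. The work closest to ours is that
of Hong, Peng and Zhu \cite{HPZ}, who treat $\gamma>4/3$ on the torus and
remark that their method adapts to bounded domains. For a cubic artificial
pressure they prove $\int_{\{\varrho>k\}}p\le ck^{-1/6}$. Their test field
solves a barycentric optimal transport problem at each time. Its divergence is
bounded below by a Jacobian estimate, and a separate argument gives a meaning
and a sign to the inertial terms.

We use Serre's pairing and, as in \cite{HPZ}, an upper bound on the Hessian to
control the viscous term. The simplification is to adapt the test function to
a single \emph{set} in space-time, instead of to the density. Such a function
is found by maximizing a linear form over a compact subset of a
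finite-dimensional space. Its gradient is Lipschitz in $(x,t)$, so it is an
admissible test field for every weak solution, and the inertial terms are
pointwise nonnegative. No optimal transport, determinant inequality, singular
integral or renormalization is needed. The underlying polyhedral construction
appears in G\'asp\'ar's solution of Laczkovich's Lipschitz mapping problem
\cite{Gaspar}. We claim no novelty for it, and we prove in full the version
that we use.

\begin{condition}\label{cond}
The boundary of $\Omega$ is of class $C^2$, $\mathbf f\in L^\infty(Q_T)$, and
$p$ is given by \eqref{pressure} with a fixed $m>1$ and
$0\le\varepsilon\le1$.
\end{condition}

Initial and boundary conditions will not be used. By a weak solution we mean a
pair $\varrho\ge0$, $\mathbf u$ such that $\varrho$, $\varrho|\mathbf u|^2$,
$p(\varrho)$, $\mathbb S$ are locally integrable in $Q_T$ and
\begin{gather}
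\int_{Q_T}\Big(\varrho\mathbf u\cdot\partial_t\boldsymbol\xi
+\big(\varrho\mathbf u\otimes\mathbf u+p(\varrho)\mathbb I-\mathbb S\big)
:\nabla\boldsymbol\xi+\varrho\mathbf f\cdot\boldsymbol\xi\Big)\,dxdt=0,
\label{momentum}\\
\int_{Q_T}\varrho\,(\partial_t\psi+\mathbf u\cdot\nabla\psi)\,dxdt=0
\label{mass}
\end{gather}
for all $\boldsymbol\xi,\psi\in C_0^\infty(Q_T)$.

\begin{theorem}\label{main}
Let Condition \ref{cond} hold and let $K\subset Q_T$ be compact. If a weak
solution of \eqref{ns} satisfies
\begin{equation}\label{energy}
\|\varrho^{3/2}\|_{L^\infty(0,T;L^1(\Omega))}
+\|\varrho|\mathbf u|^2\|_{L^\infty(0,T;L^1(\Omega))}
+\|\mathbf u\|_{L^2(0,T;W^{1,2}(\Omega))}\le E,
\end{equation}
then
\begin{equation}\label{power}
\int_K(\varrho|\mathbf u|^2)^{40/39}\,dxdt\le c.
\end{equation}
In particular, for every $\sigma>0$,
\begin{equation}\label{log}
\int_K\varrho|\mathbf u|^2\big(\ln(1+\varrho|\mathbf u|^2)\big)^\sigma\,dxdt
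\le c(\sigma).
\end{equation}
The constants are independent of $\varepsilon$. Apart from $\sigma$, they
depend only on $E$, $K$, $Q_T$ and the fixed data $\nu_i$,
$\|\mathbf f\|_{L^\infty}$, $m$.
\end{theorem}

Estimate \eqref{log} with $\sigma<8/21$ is the main theorem of \cite{P}.
Below, $c$ stands for any constant with the dependence just described.

\section{Localization. Integral identity}

We write $\nabla$, $\nabla^2$, $\Delta$ for derivatives in $x$, and $D$, $D^2$
for the gradient and Hessian in $\mathbb R^4$. Put
$\mathbf U=(\mathbf u,1)\in\mathbb R^4$. By \eqref{energy},
\begin{equation}\label{basic}
\|\varrho|\mathbf U|^2\|_{L^1(Q_T)}+\|\varrho\mathbf f\|_{L^1(Q_T)}
+\|\mathbb S\|_{L^2(Q_T)}\le c.
\end{equation}
Let $R=\frac12\dist(K,\partial Q_T)$, and for $j=0,1,\dots$ set
\[
K_j=\{z\in\mathbb R^4:\ \dist(z,K)\le R(1-2^{-j})\},\qquad
\Pi_j=1+\int_{K_j}p(\varrho)\,dxdt .
\]
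Thus $K_0=K$, and all the $K_j$ lie in one compact subset of $Q_T$. Given $j$,
fix a Lipschitz function $\lambda$ with
\[
0\le\lambda\le1,\qquad \lambda=1\text{ on }K_j,\qquad
\lambda=0\text{ outside }K_{j+1},\qquad |D\lambda|\le c\,2^j.
\]

\begin{lemma}\label{identity-lemma}
If $\varphi\in C^1(\mathbb R^4)$ has a Lipschitz gradient, then
\begin{multline}\label{identity}
\int_{Q_T}\lambda\big(\varrho\,D^2\varphi\,\mathbf U\cdot\mathbf U
+p(\varrho)\Delta\varphi\big)\,dxdt
=\int_{Q_T}\lambda\,\mathbb S:\nabla^2\varphi\,dxdt\\
-\int_{Q_T}\Big(\varrho\,(\mathbf U\cdot D\lambda)(\mathbf U\cdot D\varphi)
+\big(p(\varrho)\nabla\lambda-\mathbb S\nabla\lambda
+\lambda\varrho\mathbf f\big)\cdot\nabla\varphi\Big)\,dxdt .
\end{multline}
\end{lemma}

\begin{proof}
By mollification and dominated convergence, \eqref{momentum} and \eqref{mass}
hold for Lipschitz test functions with compact support in $Q_T$. Take
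$\boldsymbol\xi=\lambda\nabla\varphi$ and $\psi=\lambda\partial_t\varphi$, and
add the two identities.
\end{proof}

\section{Convex test functions}

For convex $\varphi$ the integrand on the left of \eqref{identity} is
nonnegative. We therefore look for a convex function with a small gradient
whose Hessian is of size one on a given set of small measure.

\begin{proposition}\label{convex}
Let $F\subset\mathbb R^4$ be compact, and let the box
$B=[0,b]^3\times[0,a]$ satisfy $\meas B>4\meas F$. Then there is
$\theta\in C^1(\mathbb R^4)$ with Lipschitz gradient such that
\begin{itemize}
\item[(i)] $D\theta\in B$ everywhere and $0\le D^2\theta\le\mathbb I$ almost
everywhere;
\item[(ii)] $1$ is an eigenvalue of $D^2\theta$ at almost every point of $F$.
\end{itemize}
\end{proposition}

The proof has three steps; compare \cite[Section 2]{Gaspar}.

\paragraph{Step 1. Shifted cells.}
Since $F$ is compact, we can fix $h>0$ so small that its $h$-neighborhood
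$F_h$ satisfies $4\meas F_h<\meas B$. The finite set $P=B\cap h\mathbb Z^4$
has at least $h^{-4}\meas B$ points. To each $w\in[0,\infty)^P$ we assign a
convex function and its cells,
\[
g(y)=\max_{q\in P}\,(q\cdot y-w_q),\qquad
C_q=\{y\in\mathbb R^4:\ g(y)=q\cdot y-w_q\}.
\]
Let $y\in C_q$ and $y'\in C_{q'}$ with $q\ne q'$. Then
$(q-q')\cdot y\ge w_q-w_{q'}\ge(q-q')\cdot y'$, and so
\[
|(y+q)-(y'+q')|\ge|q-q'|\ge h.
\]
It follows that \emph{at least one of the shifted cells $C_q+q$ misses $F$}.
Otherwise $F_h$ would contain at least $h^{-4}\meas B$ disjoint open balls of
radius $h/2$. Each has volume $\pi^2h^4/32>h^4/4$, which contradicts the
choice of $h$.

\paragraph{Step 2. Choice of $w$.}
Call $w$ admissible if $C_q+q$ meets $F$ for every $q$ with $w_q>0$. The set
of admissible vectors contains $0$. It is closed, because $F$ is compact and
the cells are defined by non-strict inequalities. It is also bounded. Indeed,
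by Step 1 an admissible $w$ has $w_{q_0}=0$ for some $q_0$. If $w_q>0$, there
is a point $y\in C_q\cap(F-q)$, and then $w_q\le(q-q_0)\cdot y$, which is
bounded in terms of $F$ and $B$.

Fix an admissible $w$ that maximizes $\sum_qw_q$. Then
\begin{equation}\label{tie}
\text{if $z\in F$ and $z-q\in C_q$, then $z-q\in C_{q'}$ for some $q'\ne q$.}
\end{equation}
If this failed, a small increase of $w_q$ would keep $z-q$ in $C_q$ and could
only enlarge the other cells. The new vector would be admissible and would
have a larger sum.

\paragraph{Step 3. The function $\theta$.}
Let $\theta$ be the Moreau envelope \cite{Moreau} of $g$,
\[
\theta(z)=\min_{y\in\mathbb R^4}\Big(g(y)+\tfrac12|z-y|^2\Big),
\]
and let $Y(z)$ be the minimizer. The function $\theta$ is convex, being a
partial minimum of a jointly convex function. The function
$\frac12|z|^2-\theta$ is convex, being a supremum of affine functions. Hence
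$0\le D^2\theta\le\mathbb I$ in the sense of distributions, and $D\theta$ is
Lipschitz.

The paraboloid $g(Y(z))+\frac12|\cdot-Y(z)|^2$ touches $\theta$ from above at
$z$, so
\[
D\theta(z)=z-Y(z).
\]
By minimality, $z-Y(z)$ is a subgradient of $g$ at $Y(z)$, that is, a convex
combination of those $q$ for which $Y(z)\in C_q$. In particular it lies in
$B$. This proves (i).

Now let $z\in F$. If $Y(z)$ belonged to only one cell $C_q$, we would have
$Y(z)=z-q$, contrary to \eqref{tie}. Therefore $F$ is covered by the finitely
many sets
\[
\{z:\ (q-q')\cdot Y(z)=w_q-w_{q'}\},\qquad q\ne q'.
\]
The gradient of a Lipschitz function vanishes almost everywhere on each of its
level sets. The gradient of $(q-q')\cdot Y$ is $(\mathbb I-D^2\theta)(q-q')$,
and (ii) follows.\qed

\section{Estimates of the density}

We now apply Proposition \ref{convex} to the set where the density is large
and the velocity is moderate.

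\begin{proposition}\label{tail}
Under the assumptions of Theorem \ref{main}, for all $k\ge1$ and $j\ge0$,
\begin{equation}\label{tail-estimate}
p(k)\,\meas\big(K_j\cap\{\varrho\ge k\}\big)\le c\,2^j\,k^{-1/8}\,\Pi_{j+1}.
\end{equation}
\end{proposition}

\paragraph{Step 1. Choice of the test function.}
Define $\delta\in(0,1]$ and $V>0$ by
\[
\delta=k^{-1/8},\qquad kV^2=p(k)/\delta .
\]
Where $\varrho\ge k$ and $|\mathbf u|>V$ we have
$p(k)\le\delta\varrho|\mathbf u|^2$. This part of the set contributes at most
$\delta ET$ to the left side of \eqref{tail-estimate}. By inner regularity of
Lebesgue measure, it remains to show that
\begin{equation}\label{goal}
p(k)\meas F\le c\,2^j\delta\,\Pi_{j+1}
\end{equation}
for every compact set $F\subset K_j\cap\{\varrho\ge k,\ |\mathbf u|\le V\}$ of
positive measure.

The stretched set $\{(x,Vt):(x,t)\in F\}$ has measure $V\meas F$. Apply
Proposition \ref{convex} to it with
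\[
b=\delta^2,\qquad a=5\delta^{-6}V\meas F,
\]
and put $\varphi(x,t)=\theta(x,Vt)$. This function is convex. Since
$V^2=\delta^7p(k)$ and $p(k)\meas F\le\Pi_{j+1}$, it satisfies
\begin{equation}\label{phi}
0\le\nabla^2\varphi\le\mathbb I,\qquad|\nabla\varphi|\le2\delta^2,\qquad
|\partial_t\varphi|\le Va\le5\delta\,\Pi_{j+1}.
\end{equation}

\paragraph{Step 2. The left side of \eqref{identity}.}
For almost every $(x,t)\in F$ there is a unit vector
$\mathbf n=(\mathbf n',n_4)\in\mathbb R^3\times\mathbb R$ such that
$D^2\theta(x,Vt)\ge\mathbf n\otimes\mathbf n$. At such a point
\[
\varrho\,D^2\varphi\,\mathbf U\cdot\mathbf U+p(\varrho)\Delta\varphi
\ge k(\mathbf u\cdot\mathbf n'+Vn_4)^2+p(k)|\mathbf n'|^2\ge\tfrac19\,p(k).
\]
The last inequality is clear if $|\mathbf n'|\ge1/2$. Otherwise
$|n_4|\ge\sqrt3/2$, so
$|\mathbf u\cdot\mathbf n'+Vn_4|\ge V(\sqrt3-1)/2\ge V/3$, and we use
$kV^2\ge p(k)$. The integrand is nonnegative outside $F$, and $\lambda=1$ on
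$F$. Hence the left side of \eqref{identity} is at least
$\frac19p(k)\meas F$.

\paragraph{Step 3. The right side of \eqref{identity}.}
The eigenvalues of $\nabla^2\varphi$ lie in $[0,1]$, so
$|\nabla^2\varphi|^2\le\Delta\varphi$. Consequently,
\[
\int_{Q_T}\lambda|\nabla^2\varphi|^2\,dxdt
\le\int_{Q_T}\lambda\Delta\varphi\,dxdt
=-\int_{Q_T}\nabla\lambda\cdot\nabla\varphi\,dxdt\le c\,2^j\delta^2 .
\]
By \eqref{basic} and the Cauchy--Schwarz inequality, the first integral on the
right of \eqref{identity} is at most $c\,2^{j/2}\delta$. By \eqref{basic} and
\eqref{phi}, the absolute value of the second is at most
\[
c\,2^j\big(\|D\varphi\|_{L^\infty}+\Pi_{j+1}\|\nabla\varphi\|_{L^\infty}\big)
\le c\,2^j\delta\,\Pi_{j+1}.
\]
Together with Step 2 this gives \eqref{goal}, and Proposition \ref{tail} is
proved.\qed

\medskip
Hypothesis \eqref{energy} does not mention the artificial part of the
pressure. A bound for that part follows from \eqref{tail-estimate} by
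absorption.

\begin{lemma}\label{pressure-lemma}
Under the assumptions of Theorem \ref{main}, $\Pi_1\le c$.
\end{lemma}

The proof is in Appendix \ref{appendix}.

\begin{remark}
The proof in \cite{P} assumes from its Section 2 onward that the whole
pressure $p(\varrho)$ is bounded in $L^\infty(0,T;L^1(\Omega))$. Under that
assumption Lemma \ref{pressure-lemma} is immediate, only $j=0$ is needed, and
none of our constants depends on $m$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Since $p(k)\ge k^{3/2}$, Proposition \ref{tail} with $j=0$ and Lemma
\ref{pressure-lemma} give
\[
\meas\big(K\cap\{\varrho\ge k\}\big)\le c\,k^{-13/8},\qquad k\ge1.
\]
As $8/5<13/8$, it follows that $\int_K\varrho^{8/5}\,dxdt\le c$. Now write
\[
(\varrho|\mathbf u|^2)^{40/39}
=(\varrho|\mathbf u|^2)^{16/39}\,(\varrho^{8/5})^{15/39}\,
(|\mathbf u|^6)^{8/39},
\]
and let $K(t)=\{x:(x,t)\in K\}$. H\"older's inequality in $x$, estimate
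\eqref{energy} and the embedding $W^{1,2}(\Omega)\subset L^6(\Omega)$ show
that, for almost every $t$,
\[
\int_{K(t)}(\varrho|\mathbf u|^2)^{40/39}\,dx
\le c\Big(\int_{K(t)}\varrho^{8/5}\,dx\Big)^{5/13}
\Big(\|\mathbf u(t)\|^2_{W^{1,2}(\Omega)}\Big)^{8/13}.
\]
The integrals over $(0,T)$ of both expressions in large parentheses are at
most $c$. H\"older's inequality in $t$ therefore gives \eqref{power}. Finally,
$(\ln(1+s))^\sigma\le c(\sigma)(1+s^{1/39})$ for $s\ge0$, so \eqref{log}
follows from \eqref{energy} and \eqref{power}.\qed

\appendix
\section{Appendix}\label{appendix}

\paragraph{Proof of Lemma \ref{pressure-lemma}.}
We use the standard absorption argument on nested sets. Put $\beta=m+3/2$, so
that $kp'(k)\le\beta p(k)$, and $p(l)\le2l^\beta$ for $l\ge1$. In the formula
\[
\Pi_j=1+\int_0^\infty p'(k)\,\meas\big(K_j\cap\{\varrho\ge k\}\big)\,dk,
\]
bound the measure by $\meas Q_T$ for $k<l$, and use \eqref{tail-estimate} for
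$k\ge l$. This gives
\[
\Pi_j\le c_1l^\beta+c_12^jl^{-1/8}\,\Pi_{j+1}\qquad(l\ge1,\ j\ge0),
\]
where $c_1\ge1$ has the same dependence as $c$. Take $l=(2^jL)^8$ with
$L=2^{8\beta+1}c_1$. Then
\[
2^{-8\beta j}\,\Pi_j\le c_1L^{8\beta}+\tfrac12\,2^{-8\beta(j+1)}\,\Pi_{j+1}.
\]
The number $M=\sup_j2^{-8\beta j}\Pi_j$ is finite, because $p(\varrho)$ is
locally integrable. Hence $M\le2c_1L^{8\beta}$, and
$\Pi_1\le2^{8\beta}M\le c$.\qed

\end{document}
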